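\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\der}{\mathbf{D}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\Knum}{K_{\mathrm{num}}}
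\newcommand{\tExt}{\widehat{\mathscr{E}xt}{}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The derived category of a singular cubic fourfold]{The derived category of a singular cubic fourfold and sheaves of algebras on degenerate K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a cubic fourfold with singular locus of dimension at most one and with $b_6(Y)=1$. We prove that its Kuznetsov component is the derived category of a projective surface twisted by a coherent sheaf of algebras if and only if it has a numerically nonzero isotropic perfect class. The surface can be taken to be a degeneration of K3 surfaces, and we give a numerical condition under which the algebra is Azumaya. This extends the equivalence of Kuznetsov and Moschetti for cubics containing a plane, in particular to planes through singular points. We also show that Azumaya algebras do not always suffice.
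\end{abstract}
\maketitle

\section{Introduction}

In this paper a \textit{cubic fourfold} is a complex hypersurface $Y=\{W=0\}$ of degree three in $\P^5$, which is allowed to be singular. Its Kuznetsov component $\T_Y$ is defined by
\[
\der^b(Y)=\langle \T_Y,\sO_Y,\sO_Y(1),\sO_Y(2)\rangle .
\]
Let $\T_Y^\perf\subset\T_Y$ be the subcategory of perfect complexes. The Euler form $\chi(P,E)$ is defined when $P$ is perfect, and we write $\Knum(\T_Y)$ for the resulting image of $K_0(\T_Y)$ in $\Hom(K_0(\T_Y^\perf),\Z)$.

When $Y$ contains a plane $A$, projecting from $A$ produces a family of quadric surfaces over $\P^2$ which degenerates along a sextic. The following theorem is due to Kuznetsov when the sextic is smooth, and to Moschetti when it is nodal.

\begin{teor}[{\cite[Theorem 4.3]{Ku}, \cite[Theorem 1.2]{Mo}}]\label{thm:old}
If $Y$ is smooth and contains a plane, then $\T_Y\cong\der^b(S^+,\A)$ for an Azumaya algebra $\A$ on the minimal resolution $S^+$ of the double plane branched along the sextic.
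\end{teor}

This has since been extended in two directions. Xie \cite{Xi} and Cheng and Olander \cite{CO} treat more general quadric fibrations, with fibres of corank at most two. Such results bear on $\T_Y$ when $A$ avoids the singular points of $Y$. In the other direction, Bayer, Lahoz, Macr\`i, Nuer, Perry and Stellari \cite[Proposition 33.1]{Fam}, completing work of Addington and Thomas \cite{AT} and of Huybrechts \cite{Hu}, proved that for \emph{smooth} $Y$ the category $\T_Y$ comes from a twisted K3 surface exactly when $\Knum(\T_Y)$ has a nonzero isotropic vector. For a cubic with one node or one cusp, a K3 surface is known to give a categorical resolution of $\T_Y$ \cite{Ku,Fi}.

Our aim is to describe $\T_Y$ itself, with no assumption on planes or on the type of the singularities. We only require that
\begin{equation}\tag{$*$}\label{star}
\dim\Sing(Y)\le 1\qquad\text{and}\qquad b_6(Y)=1 .
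\end{equation}
By the Lefschetz theorem, $b_6(Y)$ is the fourth Betti number of a general hyperplane section. So \eqref{star} holds for every cubic with isolated singularities. If $Y$ is singular along a curve, it says that this section has defect zero, that is, contains no plane and no cubic scroll \cite{MV}.

\begin{teor}\label{thm:main}
For a cubic fourfold $Y$ satisfying \eqref{star}, the following are equivalent.
\begin{itemize}
\item[(a)] There is an exact $\C$-linear equivalence $\T_Y\cong\der^b(S,\A)$, where $S$ is a projective scheme of dimension two and $\A$ is a coherent $\sO_S$-algebra with support $S$.
\item[(b)] There is a class $v\in K_0(\T_Y^\perf)$, nonzero in $\Knum(\T_Y)$, with $\chi(v,v)=0$.
\item[(c)] There is a primitive Hodge class $\gamma\in H^4(Y,\Q)$, in the sense of Definition \ref{def:hodge}, with $\gamma^2=2(a^2+ab+b^2)\ne0$ for some $a,b\in\Q$.
\end{itemize}
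In this case $S$ can be chosen to be the special fibre of a flat proper family whose generic fibre is a K3 surface. If $v$ is primitive in $\Knum(\T_Y)$, then $\A$ can moreover be chosen Azumaya, with Brauer class killed by $\chi(w,v)$ for every $w\in K_0(\T_Y^\perf)$.
\end{teor}

For cubics containing a plane we obtain the following. Its second part shows that general sheaves of algebras are needed in (a).

\begin{teor}\label{thm:plane}\leavevmode
\begin{itemize}
\item[(1)] Let $Y$ satisfy \eqref{star} and contain a plane $A$ such that $A\cap\Sing(Y)$ consists of $\delta$ nodes of $Y$. If $\delta\ne2$, then $\T_Y\cong\der^b(S,\A)$ as in Theorem \ref{thm:main}. If $\delta$ is odd, then $\T_Y\cong\der^b(S)$.
\item[(2)] There is a cubic fourfold with four nodes, containing a plane in its smooth locus, for which no equivalence as in \textup{(a)} has $\A$ Azumaya.
\end{itemize}
\end{teor}

We do not know whether Theorem \ref{thm:main} holds without \eqref{star}. The two halves of this condition are needed in Proposition \ref{prop:smoothing} and Lemma \ref{lem:rigid}.

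The surface $S$ is a limit of moduli spaces on smooth cubics, so the proof relies on the smooth case \cite{Fam}. It also uses the stability conditions of Aravena, Liu and Tevelev \cite{ALT}. Extending an equivalence over a singular fibre by means of a relative moduli space is an idea of Bridgeland and Maciocia \cite{BrM}. Their argument needs a smooth total space and stable limits, and here both conditions can fail. Propositions \ref{prop:finite}, \ref{prop:split} and \ref{prop:equiv} take its place.

\textbf{The plan of the paper.} Section \ref{sec:prel} collects facts on matrix factorizations, stability conditions and Hodge classes. In Section \ref{sec:context} we smooth $Y$, construct $S$ and study the limiting objects. Theorem \ref{thm:main} is proved in Section \ref{sec:equiv}, and Theorem \ref{thm:plane} in Section \ref{sec:plane}. All functors are derived, and all categories carry their natural dg enhancements.

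\section{Preliminaries}\label{sec:prel}

\subsection{Graded matrix factorizations}
For a cubic form $W$ over a noetherian $\C$-algebra $R$, let $\mathrm{MF}(W)$ be the category of graded matrix factorizations. Its grading shift satisfies $(3)=[2]$, and we give a map $E\to E'(j)[i]$ the \emph{weight} $i+2j/3$. The complex $\RHom(E,E')$ is represented by a bounded below complex of finite projective $R$-modules.

Suppose that $R$ is regular and that $W$ defines a flat family $\Y\subset\P^5_R$. Orlov's theorem \cite{Or,BS} identifies $\mathrm{MF}(W)$ with the relative Kuznetsov component $\T_\Y\subset\der^b(\Y)$, compatibly with base change. Perfect complexes correspond to factorizations which are locally contractible away from the origin. They are generated by the twists of the Koszul factorization $\kk$ of the origin, and $\End(\kk)=R$.

Apply local cohomology at the origin to the graded complex of homomorphisms from $E$ to $E'$. Since $(-6)=[-4]$, local duality gives an exact triangle
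\begin{equation}\label{eq:tate}
\RHom_R(\RHom(E',E),R)[-2]\to\RHom(E,E')\to R\Gamma(\Y,\widehat{\sH om}(E,E')).
\end{equation}
The cohomology sheaves $\tExt^j$ of $\widehat{\sH om}(E,E')$ are the local Tate cohomology sheaves, and $\tExt^{j+2}=\tExt^j(3)$. They all vanish at a point if and only if $E$ or $E'$ is perfect at that point \cite{HW,AB}. When one object is perfect, \eqref{eq:tate} is Serre duality over $R$, with Serre functor $[2]$.

\subsection{Stability conditions}
Let $Z(E)\in\Z[e^{2\pi i/3}]$ be the supertrace of $e^{2\pi i/3}$ on the fibre of $E$ at the origin. It is a linear combination of the numbers $\chi(\kk(j),E)$.

\begin{teor}[\cite{ALT}]\label{thm:ALT}
Let $\widetilde W$ be a nonsingular complex cubic form. Then $\mathrm{MF}(\widetilde W)$ has a stability condition $(Z,\sP)$ with $\sP(\phi)(1)=\sP(\phi+2/3)$. The semistable objects of given numerical class and phase form a stack of finite type with a projective good moduli space.
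\end{teor}

The construction in \cite{ALT} proceeds by restriction from Fermat forms to linear sections. We need a version of this step for singular sections and for families.

\begin{lemma}\label{lem:section}
Let $W$ be the restriction of $\widetilde W$ to a linear subspace $\{y_1=\dots=y_r=0\}$, and let $\rho:\mathrm{MF}(W)\to\mathrm{MF}(\widetilde W)$ be the pushforward. The categories $\rho^{-1}\sP(\phi)$ define a stability condition $\sigma$ whose central charge is a nonzero multiple of $Z$. For a family of subspaces over a scheme $T$, the stack of $\sigma$-semistable objects of phase $\phi$ is a closed substack of the product of $T$ with the corresponding stack for $\widetilde W$.
\end{lemma}

\begin{proof}
Kn\"orrer periodicity identifies $\mathrm{MF}(W)$ with $\mathrm{MF}(\widetilde W+\sum u_jy_j)$, where $\deg u_j=2$, and $\rho$ with restriction to $u=0$. In particular $\rho$ is conservative. A lift of a factorization $(E,d)$ of $\widetilde W$ is a differential $D=d+\sum_{I\ne0}u^Ih_I$, where $h_I$ has the negative weight $1-4|I|/3$. Only finitely many $I$ can occur.

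Let $E'\to E\to E''$ be a step of the Harder--Narasimhan filtration. After adding contractible summands, we may assume that $E=E'\oplus E''$ as a module and that $d$ preserves $E'$. The lowest order terms in $u$ of the component $E'\to E''$ of $D$ are cocycles of negative weight. They are therefore coboundaries, and a change of basis removes them. After finitely many steps $D$ preserves $E'$. So the filtration lifts, and $\sigma$ is a stability condition.

Now let $E$ be a family of semistable objects over an affine base. Its endomorphism complex is exact in negative weights after any base change. A lift exists to first order if and only if all the morphisms $y_j:E\to E(1)$ vanish. This is a closed condition: the complex $\RHom(E,E(1))$ has Tor-amplitude in degrees $\ge0$, so its $H^0$ is universally the kernel of a map of vector bundles. The higher obstructions have weight $2-4|I|/3<0$, so they vanish. Finally, filter the homomorphism complex of two lifts by powers of $u$. The graded pieces with $I\ne0$ have cohomology only in weights $\ge4/3$. Hence $\rho$ is fully faithful on such families.
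\end{proof}

Let $h$ be the hyperplane class. On a smooth cubic fourfold, the classes in $\Knum$ whose Chern character is a polynomial in $h$ form a lattice with basis $\lambda_1,\lambda_2$, generated by the projections of the twists of a line. One has $\chi(\lambda_i,\lambda_i)=-2$ and $\chi(\lambda_1,\lambda_2)=1$ \cite{AT}.

\begin{lemma}\label{lem:K3}
Let $Y'$ be a smooth cubic fourfold and let $v\in\Knum(\T_{Y'})$ be primitive and isotropic. Let $\sigma'$ be a stability condition near $\sigma$ with no strictly semistable objects of class $v$. Then the stable objects of class $v$ and fixed phase form a $\mathbb G_m$-gerbe over a K3 surface, and the universal family induces an equivalence of its twisted derived category with $\T_{Y'}$.
\end{lemma}

\begin{proof}
The real and imaginary parts of $Z$ span the same plane as $\lambda_1,\lambda_2$. So $Z$ lies in Bridgeland's domain $\mathcal P_0$, and $\sigma$ has the support property on all of $\Knum$ \cite[Section 9]{BLMS}. By \cite[Sections 6 and 7]{BM}, it is enough to show that $\sigma$ lies in the distinguished component for some twisted K3 model of $\T_{Y'}$.

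By \cite[Proposition 33.1]{Fam} there is an equivalence $\T_{Y'}\cong\der^b(S_1,\alpha_1)$. Take $\sigma''$ very general near $\sigma$, so that semistable objects of the same phase have proportional classes. By Mukai's lemma \cite[Lemma 2.7]{HMS}, a Harder--Narasimhan factor $E$ of a skyscraper sheaf has $\dim\Ext^1(E,E)\le2$, so $\chi(E,E)\ge0$. Its stable factors are therefore spherical or isotropic. There are only countably many spherical objects, while by Mumford's theorem the skyscrapers have uncountably many classes in $K_0$. Hence an isotropic stable object exists.

Choose one whose class is minimal on its ray. Its moduli space is smooth and projective, and a component is a symplectic surface $S_2$. The usual argument of Mukai and Bridgeland gives $\T_{Y'}\cong\der^b(S_2,\alpha_2)$, and $S_2$ is a K3 surface by Hochschild homology. The skyscrapers of $S_2$ are $\sigma''$-stable of the same phase. So $\sigma''$, and with it $\sigma$, is in the distinguished component \cite[Section 11]{Br}, \cite[Section 3]{HMS}.
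\end{proof}

\subsection{Hodge classes on singular cubics}
Let $I$ be the ideal of $Y$ in $\P^5$. Then $H^4(\sO_{\P^5}/I^2)\cong H^5(\sO_{\P^5}(-6))=\C$.

\begin{defn}\label{def:hodge}
The \emph{period} of $\gamma\in H^4(Y,\Q)$ is its image in $H^4(\sO_{\P^5}/I^2)$. The class $\gamma$ is \emph{Hodge} if its period vanishes, and \emph{primitive} if $\gamma\cdot h^2=0$.
\end{defn}

For smooth $Y$, duality identifies the period with $\int\gamma\wedge\operatorname{Res}(\Omega/W^2)$ up to a constant, where $\Omega$ generates $H^0(\omega_{\P^5}(6))$. So in that case this is the usual notion.

\begin{lemma}\label{lem:chern}
If $P$ is a perfect complex on $Y$, then $\ch_2(P)$ is Hodge.
\end{lemma}

\begin{proof}
We may assume that $P$ is the pullback of the tautological quotient on a Grassmannian. The period map factors through the infinitesimal cohomology $H^4_{\inf}(Y,\sO/J^2)$, where $J$ is the augmentation ideal, and this group is functorial in $Y$. For the Grassmannian it is $\mathbb H^4(\sO\to\Omega^1)=0$.
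\end{proof}

\section{The geometric context}\label{sec:context}

From now on $Y$ satisfies \eqref{star}. Its even rational cohomology is then spanned by the powers of $h$ and the primitive classes in $H^4$. Cohomology classes of $Y$ extend to a neighbourhood of $Y$ in $\P^5$, and so restrict to all nearby cubics.

\subsection{Smoothing along a Hodge class}

\begin{prop}\label{prop:smoothing}
Let $\gamma$ be a primitive Hodge class with $\gamma^2\ne0$. Then $\gamma^2>0$, and there is a family of cubics $Y_t$ over a smooth algebraic curve $\Delta$, with $Y_0=Y$, such that:
\begin{itemize}
\item[(i)] the total space has only finitely many singular points on $Y$;
\item[(ii)] for very general $t$ near $0$, the cubic $Y_t$ is smooth and $\gamma$ spans its primitive rational Hodge classes.
\end{itemize}
\end{prop}

\begin{proof}
The period of $\gamma$ is a holomorphic function $f$ on a neighbourhood of $W$ in the space of cubic forms, and $f(W)=0$. It is not identically zero, since a very general cubic has no nonzero primitive Hodge class. No component of $H=\{f=0\}$ lies in the discriminant. Indeed, the primitive cohomology of a one-nodal cubic is that of the associated K3 surface of degree six, with proportional periods \cite[\S4]{Vo}, \cite[Section 4.2]{Ha}, and a very general such surface has Picard number one. So $W$ is a limit of nonsingular forms $W'\in H$. The Hodge--Riemann relations give $\gamma^2>0$.

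At such a form,
\[
df_{W'}(g)=-2\int\gamma\wedge\operatorname{Res}(g\Omega/W'^3).
\]
These residues identify the degree three part of the Jacobian ring with $H^{2,2}_{\rm prim}$. Under this identification the cup product is a universal multiple of the residue pairing \cite{CG}. The tensor inverse to the residue pairing is the Bezoutian of the partial derivatives of $W'$ \cite{SS}. Its component $\beta_{W'}$ of bidegree $(3,3)$ is represented by a tensor of cubic forms which depends polynomially on $W'$. Thus
\[
\gamma^2=c\,(df_{W'}\otimes df_{W'})(\beta_{W'})
\]
for a universal constant $c$. Letting $W'$ tend to $W$, we find $df_W\ne0$.

So $H$ is a smooth local branch of an algebraic hypersurface, namely the closure of the preimage of a Hassett divisor. The cubics containing a given curve have codimension at least two. Hence a general $g\in\ker df_W$ vanishes at only finitely many points of $\Sing(Y)$. In the normalization of the hypersurface, choose an irreducible curve which passes through the point given by $H$ with tangent vector $g$, and also through a very general point. Then (ii) holds by \cite[Section 3]{Ha}. The total space is singular on $Y$ exactly along $\Sing(Y)\cap\{g=0\}$.
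\end{proof}

Fix $\gamma$ as in Theorem \ref{thm:main}(c) and a family as above. The span of $\lambda_1,\lambda_2,\gamma$ contains an isotropic vector $v$, which we scale to be primitive in $\Knum(\T_{Y_t})$.

Let $R$ be the henselian local ring of $\Delta$ at $0$, with uniformizer $t$. Let $\Y\to\Spec R$ be the family, $i:Y\to\Y$ the inclusion, and $\Sigma$ the finite singular set of $\Y$. Anything of finite type over $R$ is defined over an \'etale neighbourhood of $0$, hence over a small disc. We use this to apply topological arguments, and to pass from a very general fibre to the generic one.

Let $\Lambda\subset H^{\rm ev}(Y,\Q)$ be spanned by $\gamma$ and the Chern characters of objects of $\T_Y^\perf$. An object $E$ on a fibre has a \emph{class} $[E]\in\Lambda^\vee$, which sends $w$ to the pairing of $w^\vee$ with the homological Riemann--Roch class of $E$. Thus $[E](\ch P)=\chi(P,E)$ on $Y$. The class determines $Z(E)$. It is locally constant in families, because Riemann--Roch classes commute with specialization. On a very general fibre it determines the numerical class.

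\subsection{The limiting moduli space}
Choose linear forms $\ell_j$ whose cubes span all cubics and satisfy a linear relation with no zero coefficient. The equation of $\Y$ can then be written $\sum c_j\ell_j^3$ with $c_j\in R^\times$. Taking cube roots of the $c_j$ presents it as a family of linear sections of a Fermat form.

Fix a phase $\phi$ compatible with $v$. By Theorem \ref{thm:ALT} and Lemma \ref{lem:section}, the $\sigma$-semistable objects of phase $\phi$ whose pushforward has numerical class $\rho(v)$ form a stack $\fM$ of finite type, with good moduli space projective over $R$. Let $\U$ be the universal family.

\begin{lemma}\label{lem:chart}
Consider a locally closed substack of $\fM$ with a good moduli space. Let $x$ be a closed point of the latter, represented by $E=\bigoplus F_j\otimes\C^{m_j}$ with $\Hom(F_j,F_l)=\delta_{jl}\C$, and put $G=\prod\mathrm{GL}(m_j)$. Over an affine \'etale neighbourhood $U$ of $x$ the stack is $[\Spec B/G]$, with the following property. If a cocharacter of $G$ fixes $b\in\Spec B$, then its weight spaces in $\U_b$ have the same classes as its weight spaces in $E$.
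\end{lemma}

\begin{proof}
Such a presentation, with a fixed point $o$ representing $E$, exists by \cite[Theorem 4.12]{AHR}. Up to conjugacy, the cocharacters have only finitely many fixed loci and centralizers. By Luna's theorem \cite{Lu}, the quotient of a fixed locus by the centralizer is finite over $U$, and closed orbits of the centralizer lie in closed $G$-orbits. So a connected component of a fixed locus which does not contain $o$ has closed image missing $x$. Remove these images from $U$, and use that classes are locally constant.
\end{proof}

We call such a $U$ a \emph{chart}. Filtrations of an object by semistable objects of phase $\phi$ correspond to degenerations under cocharacters \cite[Section 7]{AHH}. Covering $\fM$ by finitely many charts, we see that the subobjects of objects of $\fM$ have only finitely many classes. Choose $w\in\Lambda$ orthogonal to $v$ and general, and put $\theta(E)=[E](w)$. Then $\theta$ vanishes on one of these finitely many classes only if it is proportional to $[v]$.

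Following King \cite{Ki}, call a semistable object $E$ of phase $\phi$ \emph{$\theta$-semistable} if $\theta(E)=0$ and $\theta\le0$ on its subobjects of phase $\phi$. On each fibre these objects form an abelian category of finite length, closed under extensions. By Lemma \ref{lem:chart} and the Hilbert--Mumford criterion, on a chart they form the semistable locus for the rational character $\prod\det_j^{\theta(F_j)}$. The local GIT quotients glue, by uniqueness of good moduli spaces. So the $\theta$-semistable locus $\fM^\theta\subset\fM$ is open, and has a good moduli space proper over that of $\fM$.

On a very general fibre, the objects of $\fM^\theta$ have class $v$ and are $\theta$-stable. They are exactly the semistable objects of class $v$ for a small deformation of $\sigma$ in the direction $\theta$, so Lemma \ref{lem:K3} applies. Let $\fX$ be the closure of the generic fibre in $\fM^\theta$, and let $\pi:\fX\to X$ be its good moduli space. Then $X$ is an integral algebraic space, flat and proper over $R$, whose generic fibre is a K3 surface. We define $S$ to be its special fibre.

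For a closed point $x\in S$, let $\F_x$ be the set of simple factors of the $\theta$-semistable objects over $x$, and put $\F=\bigcup\F_x$. Since $Z$ is discrete, the sets $\F_x$ have bounded size and each occurs for only finitely many $x$. We regard $F\in\F$ as an object of $\T_\Y$ through $i_*$; Ext groups are taken on $\Y$ unless stated otherwise. The extension closure $\sH$ of $\F$ is an abelian category of finite length with simple objects $\F$. It is the heart of a bounded t-structure on the triangulated category that it generates.

Each $[F]$ is a positive multiple of $[v]$. Therefore
\begin{equation}\label{eq:chi}
\chi(P,F)=0\quad\text{for $F\in\F$ and $P\in\T_\Y^\perf$ with $\chi(P|_{Y_t},v)=0$.}
\end{equation}

\subsection{Lattices}
Let $R'$ be a discrete valuation ring finite over $R$. An $R'$-point of $\fX$ with closed point over $x$ gives an object on $\Y_{R'}$. We call its pushforward $L\in\T_\Y$ a \emph{lattice at $x$}. The cone $L/t$ lies in $\sH$, and its set of simple factors is $\F_x$. Lattices at distinct points have orthogonal generic fibres. The next lemma uses Langton's elementary modifications.

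\begin{lemma}\label{lem:lattice}
For each $F\in\F_x$ there is a lattice $L$ at $x$ such that $F$ is the only simple quotient of $L/t$.
\end{lemma}

\begin{proof}
By flatness, $\fX$ has an $R'$-point $L_0$ over $x$ for some $R'$. It is enough to work over $R'$, whose uniformizer we again call $t$. If $L_n/t$ has a simple quotient $F'\ne F$, let $L_{n+1}$ be the fibre of $L_n\to F'$. The induced map of special fibres has kernel and cokernel $F'$. So $L_{n+1}$ is an $R'$-point of $\fX$ with the same generic point. We must show that this process stops.

The composite $\iota:L_n\to L_0$ is nonzero modulo $t$, because the factor $F$ survives. It therefore generates the free rank one module $\Hom(L_n,L_0)$. Its cone has length $n$.

All the $L_n$ lie over one $R'$-point of a chart $U$, so they lift to $R'$-points of the affine scheme $T=\Spec B\times_U\Spec R'$. On the generic fibre of $T$, the family $\U$ is locally isomorphic to $L_0$. Hence there is an identity $t^c\,\mathrm{id}_{L_0}=\sum b_ja_j$ over $T$, with $a_j:L_0\to\U$ and $b_j:\U\to L_0$. At the point $L_n$, each $b_j$ becomes a multiple of $\iota$, so $t^c$ factors through $\iota$. The cone of $\iota$ is then a quotient of $L_0/t^c$, which bounds $n$.
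\end{proof}

\begin{lemma}\label{lem:rigid}
Let $E$ be a lattice or an object of $\sH$, and let $E'\in\T_\Y$. Suppose that $\Ext^1(E,E')=\Ext^1(E',E)=0$ and that $\Hom(E',E)$ is $R$-torsion. Then at each point of $\Sigma$, at least one of $E$ and $E'$ is perfect.
\end{lemma}

\begin{proof}
The hypotheses and \eqref{eq:tate} give $\tExt^1(E,E')=0$. So it suffices to show that $\tExt^0$ and $\tExt^1$ have the same length at each $p\in\Sigma$. By the theorem of Buchweitz and van Straten \cite{BvS}, the difference of the lengths is, up to sign, the linking number of $\ch_2(E)$ and $\ch_2(E')$ on the link of the isolated fivefold singularity $p$. We show that $\ch_2(E)$ vanishes on this link.

Work over a small disc. The restriction of $\ch_2(E)$ to $Y_t$ is a multiple of $\ch_2(v)$, so it comes from a class $\beta\in H^4(\Y,\Q)$. Since $H^3(Y_t)=0$, the class $\ch_2(E)-\beta\in H^4(\Y\smallsetminus\Sigma,\Q)$ vanishes on $\Y\smallsetminus Y$. It is therefore the Gysin image of an element of $H_6(Y,\Q)$. By \eqref{star} this group is spanned by $h\cap[Y]$, whose image is zero because $Y$ is a principal divisor. So $\ch_2(E)=\beta$ on $\Y\smallsetminus\Sigma$, and $\beta$ vanishes on a contractible neighbourhood of $p$.
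\end{proof}

\begin{prop}\label{prop:finite}
For all but finitely many $x$, the objects of $\F_x$ are perfect on $\Y$. Moreover, for each $F\in\F$ there are only finitely many $x$ such that $\Ext^*(F,F')\ne0$ for some $F'\in\F_x$.
\end{prop}

\begin{proof}
Take any infinite set of closed points. By the sunflower lemma, it has an infinite subset on which $\F_x=\mathscr C\sqcup\F'_x$, where $\mathscr C$ is fixed and the sets $\F'_x$ are nonempty and pairwise disjoint. We shall show that $\mathscr C$ is empty and that, after discarding finitely many $x$, each object of $\F'_x$ is perfect and orthogonal to $\F\smallsetminus\F_x$. This proves both assertions.

For $F\in\F'_x$, choose a lattice $L_F$ at $x$ as in Lemma \ref{lem:lattice}. If $F'\in\F'_y$ with $y\neq x$, then $\Hom(L_F,L_{F'}/t)=0$, since $F\notin\F_y$. So the torsion module $\Ext^1(L_F,L_{F'})$ has no $t$-torsion, and vanishes. By Lemma \ref{lem:rigid}, at each point of $\Sigma$ the nonperfect $L_F$ all belong to a single $x$. After discarding finitely many $x$, every $L_F$ is perfect.

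Let $F\in\F'_x$ and $F'\in\F\smallsetminus\F_x$. By Serre duality on $Y$, the group $\Ext^j(L_F,F')=\Ext^j_Y(i^*L_F,F')$ vanishes for $j\ne1$. By \eqref{eq:chi} it vanishes for all $j$. The fibre of a nonzero map $L_F\to F$ has no nonzero map to $F'$, since its reduction modulo $t$ has factors in $\F_x$. Hence
\begin{equation}\label{eq:ext1}
\Ext^*(L_F,F')=0,\qquad\Ext^1(F,F')=0 .
\end{equation}
Now Lemma \ref{lem:rigid} applies to objects taken from two different sets $\F'_x$. After discarding finitely many more points, every $F\in\F'_x$ is perfect.

Fix such an $F$, and consider the objects of $\sH$ which do not have $F$ as a factor. On them $\Ext^j(F,-)$, which is dual to $\Ext^{3-j}(-,F)$, vanishes for $j\ne1,2$. By \eqref{eq:chi} the two remaining groups have equal dimension. Together with \eqref{eq:ext1}, this shows that $F$ is orthogonal to $\F\smallsetminus\F_x$.

Since $\Ext^1(F,-)$ is left exact on these objects, it also shows that orthogonality to $F$ passes to subobjects, and hence to subquotients. For $F'\in\F'_y$ with $y\ne x$, the object $L_{F'}/t$ is orthogonal to $F$ by \eqref{eq:ext1}. So $F$ is orthogonal to $\mathscr C\subset\F_y$. As this holds for every $F\in\F'_x$, the factors of $L_F/t$ lying in $\mathscr C$ split off. By the choice of $L_F$ there are none, and $\mathscr C$ is empty.
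\end{proof}

\begin{oss}\label{rem:projective}
If $E\in\T_\Y$ and $E/t$ is perfect, then $E$ is perfect, since $t$ acts both invertibly and nilpotently on its Tate cohomology. So the proposition provides a perfect lattice $L$. A rational multiple of the primitive part of $\ch_2(i^*L)$ agrees with $\gamma$ on $Y_t$. We replace $\gamma$ by this class and repeat the construction. From now on, then, $\Lambda$ is spanned by Chern characters of objects of $\T_Y^\perf$.

After scaling, $w=\ch(P)$ for some $P\in\T_Y^\perf$. The line bundle $\det\RHom(P,\U)$ on the special fibre of $\fM$ induces, at each closed point, the character used to define $\fM^\theta$. A power of it therefore descends to a line bundle on $S$ which is relatively ample over the moduli space of $\fM$. Hence \emph{$S$ is projective}.
\end{oss}

\section{Singular cubic fourfolds with an isotropic class}\label{sec:equiv}

On a chart $U$ of $X$, let $V$ be the vector bundle attached to the dual of the representation $\bigoplus\C^{m_j}$, and put $\A_U=\End(V)$. This is a finite $\sO(U)$-algebra without $t$-torsion. Since $\pi_*$ is exact, $V$ generates a localizing subcategory equivalent to $\der(\A_U)$.

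By Lemma \ref{lem:chart}, a cocharacter fixing $b$ has the same set of weights on $V^\vee$ as on $\U_b$. So at every closed point of the chart, the fibre of $V$ is a sum of duals of the standard representations of the stabilizer, and all of them occur. The bundles coming from two charts are therefore, locally on $X$, summands of sums of one another. Hence the categories $\der(\A_U)$ and their t-structures glue to a full subcategory $\D\subset\der_\qc(\fX)$. The simple modules at $x$ correspond to the standard representations, that is, to the objects $F\in\F_x$. We denote them by $M_{x,F}$.

For $P\in\T_\Y^\perf$, consider the perfect complex on $\fX$
\begin{equation}\label{eq:psi}
\Psi(P)=\RHom(P,\U)^\vee .
\end{equation}
Its fibres at closed points involve only duals of standard representations. By taking minimal resolutions, we see that it lies in $\D$. Extend $\Psi$ by colimits to $\T_\qc=\operatorname{Ind}\T_\Y^\perf\subset\der_\qc(\Y)$, and let $\Phi:\D\to\T_\qc$ be the right adjoint:
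\begin{equation}\label{eq:phi}
\RHom(P,\Phi M)=R\Gamma(\fX,\RHom(P,\U)\otimes M).
\end{equation}
On the generic fibre these are inverse equivalences, by Lemma \ref{lem:K3}.

Formula \eqref{eq:phi} gives $\Phi(M_{x,F})=F$. So $\Phi$ is t-exact on bounded complexes with finite length cohomology, for the t-structure with heart $\sH$. The same formula shows that $\Phi$ sends perfect complexes into $\T_\Y$, and sends $\D^{\le0}$ into $\der^{\le c}_\qc(\Y)$ for some $c$. Consequently, for $M\in\D$, $F\in\F$ and fixed $j$,
\begin{equation}\label{eq:trunc}
\Ext^j(\Phi M,F)=\Ext^j(\Phi\tau_{\ge-m}M,F)\qquad\text{for }m\gg0 .
\end{equation}

Formula \eqref{eq:psi} remains true for any factorization $E$, and for families of them. Indeed, $E$ is the colimit in $\T_\qc$ of its tensor products with the dual Koszul complexes on the $n$-th powers of the coordinates. These are perfect, and in each fixed degree they compute $\RHom(E,\U)$ for $n\gg0$. Thus $\Psi E$ is bounded above with coherent cohomology.

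For $F\in\F$ we have $\Ext^j(\Psi F,M_{x,F'})=\Ext^j(F,F')$. By Nakayama's lemma and Proposition \ref{prop:finite}, it follows that
\begin{equation}\label{eq:fl}
\Psi F\in\D^{\le0},\quad\text{and each $H^j(\Psi F)$ has finite length.}
\end{equation}

\begin{prop}\label{prop:split}
The unit $u:\mathrm{id}\to\Phi\Psi$ is split injective. Its cone $Q$ is killed by a fixed power of $t$.
\end{prop}

\begin{proof}
Let $\tau$ generate the free rank one module $\Hom_R(H^2(X,\sO_X),R)$. For $P,P'\in\T_\Y^\perf$, composition, the trace on $\fX$ and $\tau$ give a pairing
\[
\RHom(\Psi P,\Psi P')\otimes\RHom(P',P)\to R\Gamma(X,\sO_X)\to R[-2].
\]
By Serre duality this is a map of bimodules $\RHom(\Psi P,\Psi P')\to\RHom(P,P')$, that is, a natural transformation $r:\Phi\Psi\to\mathrm{id}$. On the generic fibre, which is a twisted K3 surface, $ru$ is multiplication by a scalar $c$. Equivalently, $\tau\circ\tr\circ\Psi$ is $c$ times the Serre trace. Since $\End(\kk)=R$, we have $c\in R$. We claim that $c$ is a unit. Then $ru$ is invertible on the generators $\kk(j)$, and hence invertible.

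Choose two ample divisors on $S$ meeting in a finite set which avoids the exceptions in the first assertion of Proposition \ref{prop:finite}. The complement of this set is a union of two affines, so it has no $H^2(\sO)$. Hence, for one of its points $x$, the reduction of $\tau$ is nonzero on $H^2_x(\sO_S)$, say on a generalized fraction $[a/fg]$ with $f,g$ a system of parameters.

Lift $a,f,g$ to the henselian local ring of $X$ at $x$. The locus $f=g=0$ is finite over $R$, so $M=V\otimes\operatorname{Kosz}(f,g)$ extends by zero to a perfect object of $\D$. Let $e\in\Ext^2(M,M)$ be multiplication by $a$ from one end of the Koszul complex to the other. Its trace is $\pm\operatorname{rk}(V)[a/fg]$, so $\tau(\tr e)$ is a unit.

The object $(\Phi M)/t$ is built from $\F_x$, so $\Phi M$ is perfect by Remark \ref{rem:projective}. The Serre trace of $\Phi e$ therefore lies in $R$. Computing on the generic fibre, $\tau(\tr e)$ is $c$ times this trace. So $c$ is a unit.

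Finally, $\RHom(P,QP')$ has finite total cohomology over $R$ for all perfect $P,P'$. So $Q$ is given by a bounded coherent kernel on $\Y\times_R\Y$. This kernel vanishes on the generic fibre, and is therefore killed by a power of $t$.
\end{proof}

\begin{prop}\label{prop:equiv}
The functor $\Psi:\T_\qc\to\D$ is an equivalence.
\end{prop}

\begin{proof}
Let $t^c$ kill $Q$. We first prove that $\Ext^j(QE,F)=0$ for all $E,F\in\F$, by induction on $j$. For $j<0$ this follows from \eqref{eq:trunc} and \eqref{eq:fl}, since $QE$ is a summand of $\Phi\Psi E$. Let $j\ge0$ and assume the vanishing in degrees less than $j$. It then holds in those degrees for all $F\in\sH$ and all $E$ in the extension closure $\sH^{\le0}$ of the categories $\sH[n]$, $n\ge0$.

Take $\xi:QE\to F[j]$ with $E,F\in\F$. By \eqref{eq:trunc}, the composite $\Phi\Psi E\to QE\to F[j]$ factors through $\Phi M'$, where $M'=\tau_{\ge-m}\Psi E$. By \eqref{eq:fl}, we can represent $M'$ by a bounded complex of finite length modules in degrees $\le0$.

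There is a finite length module $M$ with a map $M\to M'$ which is surjective on $H^0$ and zero on $M[t^c]=\ker(t^c:M\to M)$. Indeed, at each point of the support, with maximal ideal $\mathfrak m$, take a sum of copies of $\A_U/\mathfrak m^n\A_U$ with $n\gg0$. Since $t$ is a nonzerodivisor on $\A_U$, the Artin--Rees lemma puts $M[t^c]$ inside $\mathfrak m^{n-n_0}M$, with $n_0$ independent of $n$.

Form the homotopy fibre product $\widetilde E=E\times_{\Phi M'}\Phi M$. The fibre of $\widetilde E\to E$ lies in $\sH^{\le0}$. So $\widetilde E\in\sH^{\le0}$, and by induction the map
\[
\Ext^j(QE,F)\to\Ext^j(Q\widetilde E,F)
\]
is injective. By adjunction, $\Psi\widetilde E\to\Psi E\to M'$ factors through $M$. Using the splitting of the unit, the image of $\xi$ therefore factors as
\[
Q\widetilde E\to\Phi M\to\Phi M'\to F[j].
\]
If $j>0$, the first arrow is zero by induction. If $j=0$, the first arrow is killed by $t^c$. As $Q\widetilde E$ has no negative Ext groups to $\sH$, it then factors through $\Phi(M[t^c])$, which maps to zero in $\Phi M'$. In both cases $\xi=0$, and the induction is complete.

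Let $C$ be the cone of the counit $\Psi\Phi M_{x,E}\to M_{x,E}$. It is bounded above with finite length cohomology, and $\Phi C\cong QE[1]$. If $C\ne0$, then by \eqref{eq:trunc} a simple quotient of its top cohomology gives a nonzero map from $\Phi C$ to a shift of some $F\in\F$. We have just excluded this. So the counit is invertible on all the modules $M_{x,E}$.

The functor $\Psi\Phi$ is the integral transform with kernel $\RHom(\U_1,\U_2)^\vee$ on $\fX\times_R\fX$. On a product of two charts, the kernel of the cone of the counit is therefore a bounded above complex of bimodules with coherent cohomology. It vanishes on the generic fibre, and along the special fibre by Nakayama's lemma. So the counit is invertible. It follows that $\Psi Q=0$. Since every object $E$ is a summand of $\Phi\Psi E$, we conclude that $Q=0$.
\end{proof}

Base change along $R\to\C$ gives an equivalence of $\operatorname{Ind}\T_Y^\perf$ with a category $\D_0$ over $S$, which is \'etale locally $\der(\A_U/t)$. It remains to replace these local algebras by a global one. We adapt Gabber's proof that $\mathrm{Br}=\mathrm{Br}'$ for affine schemes \cite{Ga}.

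\begin{prop}\label{prop:algebra}
There is a coherent $\sO_S$-algebra $\A$, \'etale locally Morita equivalent to $\A_U/t$, such that $\T_Y\cong\der^b(S,\A)$.
\end{prop}

\begin{proof}
Call a coherent object of the heart of $\D_0$, over an open subset of $S$, a \emph{generator} if it is \'etale locally a projective generator. It suffices to find a generator on $S$ and to take for $\A$ its sheaf of endomorphisms. Indeed, on both sides the bounded coherent complexes are the objects with finite dimensional total Ext from each compact object.

Since $Z(v)\ne0$, the image $\mathscr G\in\D_0$ of a suitable $\kk(j)[n]$ is a perfect complex with $\chi(\mathscr G,M_{x,F})>0$ for every simple module. Suppose that generators exist on two affine opens $U_1$ and $U_2$. Over each of them the heart consists of the modules over a finite algebra. By positivity and the splitting theorem of Serre and Bass, for $n\gg0$ the class $n[\mathscr G]$ is represented on each $U_l$ by a projective module which locally has a free summand of rank three. By Bass's cancellation theorem, these two modules are isomorphic on the affine scheme $U_1\cap U_2$; see \cite[Chapter IV, \S\S2--3]{Ba} for both theorems. They glue to a generator on $U_1\cup U_2$.

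In particular, on an affine scheme the functions $f$ such that a generator exists on $\{f\ne0\}$ form an ideal. So a generator exists on an affine scheme as soon as one exists Zariski locally. The same argument applies after a finite flat base change.

Near a given point, a chart can be taken standard \'etale, defined by a monic polynomial. The splitting algebra of this polynomial is a finite free cover of an affine neighbourhood, and it maps to the chart Zariski locally. So this cover carries a generator, whose pushforward is again a generator. Hence generators exist on all affine opens of $S$, and on all unions of two of them.

Consider the set of pairs $(x,p)\in S\times\Sing(Y)$ such that some $F\in\F_x$ is not perfect on $Y$ at $p$. It is closed, being the image under $\pi$ of the nonperfect locus of $\U$. Objects belonging to distinct points $x$ are orthogonal in $\T_Y$, by the equivalence. By \eqref{eq:tate}, periodicity and the ampleness of $\sO(3)$, their Tate cohomology sheaves vanish. So this closed set injects into $\Sing(Y)$, and has dimension at most one. At a general point of each component of $S$ the simple modules are therefore perfect, and $\A_U/t$ has global dimension two by Serre duality. At a general point it is also Cohen--Macaulay.

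Choose two ample divisors meeting in finitely many such points, and a generator on the complement of these points. Its direct image sheaf is coherent and has depth two at the missing points, so it is projective there. The direct sum of two such objects, for two disjoint finite sets, is a generator on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). The objects $\A(n)$ have finite dimensional total Ext to every object, so they correspond to perfect complexes on $Y$. The class $v=[\A]-2[\A(-1)]+[\A(-2)]$ satisfies $\chi(v,v)=0$ and $\chi(\A,v)>0$. This proves (b).

Assume (b). Write $\ch(v)=\lambda+\gamma$, with $\lambda$ in the rational span of $\lambda_1,\lambda_2$ and $\gamma$ primitive. Then $\gamma$ is Hodge by Lemma \ref{lem:chern}, and $\gamma^2=-\chi(\lambda,\lambda)$ has the form $2(a^2+ab+b^2)$. By Proposition \ref{prop:smoothing}, the intersection form is positive semidefinite on primitive Hodge classes. If $\gamma^2=0$, then $\lambda=0$ and $\gamma$ is orthogonal to all Hodge classes, so $v$ vanishes in $\Knum(\T_Y)$. Hence $\gamma^2\neq0$, which proves (c).

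Proposition \ref{prop:algebra} shows that (c) implies (a), with $S$ the special fibre of $X$.

Finally, suppose that the class $v$ of (b) is primitive in $\Knum(\T_Y)$. Perform the construction with the primitive vector on the ray of $v$ in $\Knum(\T_{Y_t})$. Each $F\in\F$ then has numerical class $cv$ with $0<c\le1$, and primitivity forces $c=1$. So every object of $\fX$ is stable, $V$ is a line bundle and $\A_U=\sO(U)$. Hence $\A$ is Azumaya. A class $w\in K_0(\T_Y^\perf)$ is represented by a twisted perfect complex of rank $\chi(w,v)$. Its determinant trivializes this multiple of the Brauer class.
\end{proof}

\section{Singular cubic fourfolds containing a plane}\label{sec:plane}

We first record examples with nonisolated singularities to which Theorem \ref{thm:plane} applies.

\begin{oss}
Let $q_0,q_1,q_2$ be quadrics and $z$ a linear form on $\P^3$, and let
\[
Y=\{y_0q_0+y_1q_1+zq_2=0\},\qquad A=\{y_0=y_1=z=0\}.
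\]
Suppose that the curve $q_0=q_1=0$ is smooth, and that $z$ and $q_2$ cut out reduced divisors on it with $\delta$ common points. Then $\Sing(Y)$ consists of the line with coordinates $(y_0:y_1)$ and $\delta$ nodes on $A$. A general hyperplane section has a single node, so \eqref{star} holds.
\end{oss}

We shall use that an even lattice of rank three and discriminant $6n+2$, generated by $\lambda_1,\lambda_2$ and one more vector, has a basis $\lambda_1,\lambda_2,\mu$ with Gram matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix}-2&1&0\\1&-2&1\\0&1&2n\end{pmatrix};
\end{equation}
compare \cite{AT}. In our situation $\lambda_1$ and $\lambda_2$ are perfect classes, because a general line in $A$ avoids $\Sing(Y)$. The Euler form on perfect classes is even, since it can be computed in the topological Mukai lattice of a nearby smooth cubic.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
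(1) The nodes on $A$ are the base points of a linear system of conics, so $\delta\le4$. In the singularity category of a fourfold node, every object is isomorphic to its shift. Hence $\sO_A\cong\sO_A[1]$ in the singularity category of $Y$, and $2[\sO_A]$ is the class of a perfect complex $P$.

Blow up these nodes. The strict transform $\widetilde A$ meets each exceptional quadric in a line. Let $e$ be the sum of these lines, so that $e^2=-\delta$ on $\widetilde A$. The normal bundle of $\widetilde A$ has total Chern class $(1+h-e)^3/(1+3h-2e)$, which gives $\widetilde A^2=3-\delta$. Add to $\widetilde A$ one half of a hyperplane section of each exceptional quadric. The resulting class is trivial on these quadrics, so it descends to a class in $H^4(Y,\Q)$ dual to $[A]$, of square $3-\delta/2$. Since $\ch_2(P)\cap[Y]=2[A]$, the primitive Hodge class $\gamma=\ch_2(P)-\frac23h^2$ satisfies
\[
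\gamma^2=4\Big(3-\frac\delta2\Big)-\frac43=2\cdot\frac{16-3\delta}{3}.
\]
The numbers $3,16,13,7,4$ are norms from $\Q(\sqrt{-3})$. So condition (c) holds for $\delta=0,1,3,4$.

The lattice generated by $\lambda_1,\lambda_2$ and the projection of $P$ has discriminant $3\gamma^2=32-6\delta$. For $\delta=1$ it is \eqref{eq:gram} with $n=4$. The vector $v=(2,0,1)$ is isotropic and pairs with the basis as $(-4,3,8)$. For $\delta=3$ we have $n=2$, and $v=(0,2,1)$ is isotropic with pairings $(2,-3,6)$. In both cases $\chi(w,v)=1$ for some perfect class $w$. So $v$ is primitive and the Brauer class in Theorem \ref{thm:main} is trivial.

(2) Let $Y=\{x_0y_0^2+x_1q_1+x_2q_2=0\}$, with very general quadrics $q_1,q_2$ in $x_0,x_1,x_2,y_0,y_1,y_2$. It contains $A=\{x_0=x_1=x_2=0\}$ in its smooth locus. Its singularities are four nodes on the plane $A'=\{x_1=x_2=y_0=0\}$.

These are the general cubics with four coplanar nodes, and they depend on $17+33-35=15$ moduli. The period map is injective on moduli of nodal cubics \cite{La}. The periods lie in a domain of dimension $20$ and are orthogonal to four independent vanishing cycles. So the primitive algebraic classes in $H^4(Y,\Q)$ have rank one. The classes $\lambda_1,\lambda_2$ and the projection of $\sO_A$ span the lattice \eqref{eq:gram} with $n=1$. This lattice is saturated for a nearby smooth cubic containing $A$, so it is the whole numerical lattice of perfect classes.

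A direct check shows that every isotropic vector in it is congruent to $0$ or $(1,0,1)$ modulo $2$, and that $(1,0,1)$ spans the radical modulo $2$. The section $x_1=x_2=0$ of $Y$ is the cycle $A+2A'$. Hence some vector $(a,b,1)$ is divisible by $2$ in $\Knum(\T_Y)$, and this vector must lie in the radical modulo $2$. Therefore \emph{every isotropic perfect class is divisible by $2$ in $\Knum(\T_Y)$}.

Suppose that $\T_Y\cong\der^b(S,\A)$ with $\A$ Azumaya. Since $\T_Y$ is indecomposable and its perfect part has Serre functor $[2]$, the surface $S$ is connected and Gorenstein with trivial dualizing sheaf. Its twisted singularity category is Hom-finite, and after idempotent completion it has four blocks, each with one indecomposable object. So $S$ has four nodes and no other singularities, and its minimal resolution is a K3 surface.

The class $p$ of a simple module at a smooth point is perfect and isotropic. Thus $p=2u$ numerically, for some $u\in K_0(\T_Y)$. The class $u$ has rank zero, and its divisorial cycle $D$ has degree zero on all Cartier divisors. On the resolution, the strict transform of $D$ is therefore equivalent to a combination of the four exceptional curves with coefficients in $\frac12\Z$. A nonempty even set of nodes on a K3 surface has at least eight elements \cite{Ni}, so the coefficients are integers and $D$ is principal.

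The reduced norm of $\A$ over the $C_2$ field $\C(S)$ is surjective. By the localization sequence, $u$ is then an integral combination of simple modules supported at points. Each of these is numerically equal to $p$. This contradicts $p=2u$, since $p\neq0$.
\end{proof}

\end{document}
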